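\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\capa}{\mathrm{cap}}

\title{Active-Time Scheduling with Fixed Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \defn{active-time scheduling}, preemptible jobs with release times and deadlines share a machine that runs up to $g$ jobs per time slot, and the number of slots used is to be minimized. The problem is NP-hard when $g$ is part of the input. Its complexity has been open for every fixed $g\ge 3$.

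This paper determines that complexity. For arbitrary windows, we compute an optimal schedule in time $P^{O(g)}$, where $P$ is the total processing time. In the usual slotted model, this is polynomial time for every fixed $g$. Under the Exponential Time Hypothesis, the exponent must grow linearly in $g$. When times are written in binary, the problem is polynomial for $g\le 2$, and it is NP-complete but has an FPTAS for every fixed $g\ge 3$. The same algorithm solves power-down scheduling and $Pm\,|\,r_j,\mathrm{pmtn}\,|\sum w_jU_j$ exactly, in pseudo-polynomial time, on any fixed number of processors. We also show that power-down scheduling is strongly NP-hard when the number of processors is part of the input.
\end{abstract}

\section{Introduction}

Active-time scheduling asks how few time slots a parallel machine needs in order to finish a set of jobs on time.

An instance~\cite{CGK} consists of a capacity $g$ and $n$ jobs. Job $j$ has a processing time $p_j\ge 1$, a release time $r_j\ge 0$ and a deadline $d_j$, all integral. Its \defn{window} is $[r_j,d_j)$. A schedule runs each job $j$ in $p_j$ distinct slots of its window and runs at most $g$ jobs in each slot. A slot is \defn{active} if some job runs in it, and the objective is the number of active slots.

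Let $P=\sum_j p_j$ and $T=\max_j d_j$. Much of the literature works with one variable or one flow vertex per slot, and so regards time polynomial in $n$ and $T$ as efficient. We call this the \defn{slotted model}. When the numbers are written in binary, such a running time is only pseudo-polynomial. We treat both encodings, and the answers differ.

\subsection*{Problem History}

Chang, Gabow, and Khuller~\cite{CGK} define the problem and solve it exactly for unit jobs. They also treat $g=2$ by matching, in the slotted model. For general jobs and capacities, Chang, Khuller, and Mukherjee~\cite{CKM}, Kumar and Khuller~\cite{KK}, and C\u{a}linescu and Wang~\cite{CW} give $2$-approximations. Cao, Fineman, Li, Mestre, Russell, and Umboh~\cite{Cao} obtain the ratio $9/5$ for nested windows.

Saha and Purohit~\cite{SP} prove that the problem is NP-complete, and Cao et al.~\cite{Cao} prove this for nested windows. In both reductions $g$ grows with the instance. Saha and Purohit ask whether the problem stays hard for constant $g$, which is the case of a given machine that receives a long stream of jobs.

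The closest result is due to Albers and van der Heijden~\cite{AH}, who maximize throughput with a budget of $K$ active slots. They give an exact $(nK)^{O(g)}$-time algorithm for \emph{proper} windows, where release times and deadlines have the same order. In that case some optimal schedule has at most $2g-1$ partly processed jobs at any moment, so one can sweep from left to right. For arbitrary windows no such bound holds, even if $g=1$.

\subsection*{Active-time scheduling with fixed capacity}

Our main result is an exact algorithm for arbitrary windows that runs in time $(P+1)^{6g+O(1)}$, up to a factor polynomial in the input length (Theorem~\ref{thm:main} and Corollary~\ref{cor:apps}). In the slotted model, active-time scheduling is therefore polynomial for every fixed $g$. The algorithm also handles penalties for rejecting jobs, slot costs that vary over time, and costs for switching between machine modes.

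The algorithm rests on one structural fact (Lemma~\ref{lem:few}). Number the jobs by deadline. Every schedule can be rearranged, without changing the load of any slot, so that the following holds for all $h$ and all intervals $I$:
\begin{quote}
If in each slot of $I$ one of the first $h$ jobs is waiting, then at most $g-1$ of the other jobs run anywhere in $I$.
\end{quote}
The bound does not depend on the length of $I$. It lets us cut the time axis recursively so that the work done in each piece is described by one threshold and $3g$ exceptional jobs. Indexing subproblems by an interval and a deadline threshold is familiar from single-machine and unit-job algorithms~\cite{Bap,BCD,Dem}, and the rearrangement is the exchange that Albers and van der Heijden use for proper windows. The new ingredients are the bound above and the decomposition that it yields.

The rest of the paper completes the classification. With binary input, the problem has an FPTAS for each fixed $g$ and is polynomial for $g\le2$ (Section~\ref{sec:large}), but it is NP-complete for each fixed $g\ge3$ (Section~\ref{sec:npc}). In the slotted model it is W[1]-hard in $g$, and the exponent $O(g)$ is optimal under the Exponential Time Hypothesis, or ETH (Section~\ref{sec:eth}).

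\begin{center}
\begin{tabular}{lll}
\hline
capacity & slotted model & binary input\\
\hline
$g\le 2$ & polynomial (see also~\cite{CGK}) & polynomial\\
fixed $g\ge 3$ & polynomial; exponent $\Theta(g)$ under ETH & NP-complete; FPTAS\\
\hline
\end{tabular}
\end{center}

Our hard active-time instances contain crossing windows. We do not know whether these lower bounds hold for nested windows.

\subsection*{Related work}

In \defn{power-down scheduling}, the same kind of jobs run on $m$ processors, with migration. A processor costs one unit for each slot in which it is on, and $\omega$ units each time it is switched on. All processors are initially off. Baptiste~\cite{Bap} solves the case of unit jobs on one processor, and Demaine et al.~\cite{Dem} solve unit jobs on many processors. Baptiste, Chrobak, and D\"urr~\cite{BCD} solve general jobs on one processor and ask about several. Antoniadis, Garg, Kumar, and Kumar~\cite{AGKK} give a constant-factor approximation for that case, and they name the lack of a small dynamic programming table as an obstacle. Bidlingmaier~\cite{Bid} recently proved NP-hardness for $m=2$ with binary input, and left strong NP-hardness open. We answer this question: the problem is pseudo-polynomial for every fixed $m$ (Corollary~\ref{cor:apps}) and strongly NP-hard when $m$ is part of the input (Theorem~\ref{thm:eth}).

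The classical problem $Pm\,|\,r_j,\mathrm{pmtn}\,|\sum w_jU_j$ asks for a maximum-weight set of jobs that can be completed preemptively within their windows on $m$ identical machines. Lawler~\cite{Law} gives a pseudo-polynomial algorithm for $m=1$. Du, Leung, and Wong~\cite{DLW} prove NP-hardness for $m=2$ and unit weights. Our algorithm is pseudo-polynomial for every fixed $m$. We know of no earlier such algorithm for $m\ge2$ and arbitrary windows.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and $x^+=\max\{x,0\}$. The interval $[s,t)$ consists of the slots $s,\dots,t-1$. The jobs are numbered so that $d_1\le\dots\le d_n$. For a schedule $\sigma$, the set of jobs run in slot $t$ is $\sigma(t)$, and $\sigma(-1)=\emptyset$. A job is \defn{rigid} if $p_j=d_j-r_j$. The decision version of the active-time problem asks for a schedule with at most $K$ active slots.

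The release times and deadlines cut $[0,T)$ into at most $2n$ \defn{segments}. All slots of a segment lie in the same windows. We use McNaughton's \defn{wrap-around rule}~\cite{McN}: integer amounts $z_j\in[0,L]$ with $\sum_jz_j\le cL$ can be run in $L$ slots of capacity $c$, by writing them one after another into $c$ rows of length $L$. The resulting schedule consists of at most $n+1$ \defn{runs}, that is, intervals on which $\sigma(t)$ is constant. Given the number of active slots in each segment, feasibility is thus a flow problem of polynomial size~\cite{Horn}. In particular, the decision version is in NP even for binary input.

Our algorithm solves the following more general problem.

\begin{definition}[Mode scheduling]
In addition to the jobs, we are given a finite set $M$ of \defn{modes} with capacities $\capa(\mu)\in\{0,\dots,g\}$, an initial mode $\mu_{-1}$, costs $c_t(\mu,\mu')$ for $t\in[0,T)$ and $\mu,\mu'\in M$, and penalties $w_j$. Costs and penalties are nonnegative rationals or $\infty$. A solution consists of a mode $\mu_t$ for each slot, a set $R$ of rejected jobs, and a schedule $\sigma$ of the other jobs with $|\sigma(t)|\le\capa(\mu_t)$ for all $t$. Its cost is
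\[
\sum_{t=0}^{T-1}c_t(\mu_{t-1},\mu_t)+\sum_{j\in R}w_j .
\]
\end{definition}

Active-time scheduling is the case with all $w_j=\infty$, one mode of capacity $0$ and cost $0$, and one mode of capacity $g$ and cost $1$.

\section{Algorithm}

\subsection{Subproblems}

A \defn{demand} is an integer vector $y$ with $0\le y_j\le p_j$ for every job $j$. For a nonempty interval $I\subseteq[0,T)$ and $h\in[n+1]$, the \defn{default demand} $e^{I,h}$ is given by
\[
e^{I,h}_j=\begin{cases}p_j&\text{if $j<h$ and $r_j\in I$,}\\0&\text{otherwise.}\end{cases}
\]
A demand is \defn{simple} for $I$ if, for some $h$, it differs from $e^{I,h}$ in at most $3g$ coordinates.

A \defn{subproblem} is a tuple $(I,y,\mu,\mu')$, where $I=[s,t)$, the demand $y$ is simple for $I$, and $\mu,\mu'\in M$. A \defn{partial solution} for it consists of
\begin{itemize}
\item modes $\mu_{s-1}=\mu,\ \mu_s,\ \dots,\ \mu_{t-1}=\mu'$,
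\item job sets $\sigma(u)$ for $u\in I$ that respect the windows and the capacities of these modes, and
\item a set $R$ of rejected jobs.
\end{itemize}
We require that $y_j$ equal the number of slots of $I$ in which $j$ runs, plus $p_j$ if $j\in R$. Since $y_j\le p_j$, a rejected job does not run. The cost is $\sum_{u\in I}c_u(\mu_{u-1},\mu_u)+\sum_{j\in R}w_j$.

The vector $p=(p_1,\dots,p_n)$ equals $e^{[0,T),n+1}$. The solutions of the instance are exactly the partial solutions of the subproblems $([0,T),p,\mu_{-1},\mu')$ with $\mu'\in M$.

\subsection{Dynamic Program}

Define $F(I,y,\mu,\mu')$ as the minimum of the following candidates, or $\infty$ if there is none. A candidate is allowed only if every tuple in it is a subproblem.
\begin{description}
\item[Run.] The value $c_s(\mu,\mu')$, if $I$ is the single slot $s$ and $y$ is the indicator vector of at most $\capa(\mu')$ jobs whose windows contain $s$.
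\item[Reject.] The value $w_j+F(I,y',\mu,\mu')$, if $y_j=p_j$ and $y'$ is $y$ with coordinate $j$ set to zero.
\item[Split.] The value $F(I_1,y^1,\mu,\nu)+F(I_2,y^2,\nu,\mu')$, if $I$ is cut into a left part $I_1$ and a right part $I_2$, $y=y^1+y^2$, and $\nu\in M$.
\end{description}
The algorithm fills the table in order of increasing $|I|$, and for equal $|I|$ in order of increasing $\sum_jy_j$. It returns
\[
F^*=\min_{\mu'\in M}F([0,T),p,\mu_{-1},\mu').
\]

\begin{lemma}\label{lem:sound}
The algorithm takes $(P+1)^{6g}\cdot\poly(n,T,|M|)$ arithmetic operations. If $F^*$ is finite, it finds a solution of cost $F^*$.
\end{lemma}
\begin{proof}
There are $P$ ways to pick a coordinate of a default demand and a different value for it. So each interval has at most $(n+1)(P+1)^{3g}$ simple demands. A Split candidate is determined by three time points, three modes and two simple demands. These candidates dominate the running time.

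By induction, each finite entry is the cost of a partial solution, which we recover by tracing back the minima. For Run this is immediate. For Reject, $y'_j=0$ means that $j$ is neither run nor rejected in the smaller subproblem, so we may add it to $R$. For Split, $y^1_j+y^2_j\le p_j$ means that a job rejected on one side is neither run nor rejected on the other, so the two partial solutions can be concatenated.
\end{proof}

\section{Optimality of $F^*$}

We now show that simple demands suffice. Fix an optimal solution of finite cost, with modes $\mu_t$ and rejected set $R$.

\subsection{A Canonical Schedule}

Among all schedules of the accepted jobs that respect the capacities $\capa(\mu_t)$, let $\sigma$ maximize
\[
\sum_t\sum_{j\in\sigma(t)}j\cdot t .
\]
This choice does not affect the cost. Job $j$ \defn{waits} in slot $s$ if $r_j\le s$, $j\notin\sigma(s)$, and $j$ runs in some later slot. Rejected jobs never wait.

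\begin{lemma}\label{lem:exchange}
Let $j<a$. If $j$ waits in slot $s$ and $a$ runs in slot $s$, then $a$ runs in every later slot in which $j$ runs.
\end{lemma}
\begin{proof}
Suppose that $s'>s$, $j\in\sigma(s')$ and $a\notin\sigma(s')$. Since $r_j,r_a\le s<s'<d_j\le d_a$, both windows contain both slots. Move $j$ from $s'$ to $s$, and move $a$ from $s$ to $s'$. No load changes, and the maximized sum grows by $(a-j)(s'-s)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
Let $I$ be an interval such that in each of its slots some job $j\le h$ waits. Then at most $g-1$ jobs $a>h$ run in $I$.
\end{lemma}
\begin{proof}
Let $A$ be the set of jobs $a>h$ that run in $I$, and assume $A\ne\emptyset$. For $a\in A$, let $s_a$ be the last slot of $I$ in which $a$ runs. Choose $b\in A$ with the smallest $s_b$. Some job $j\le h$ waits in slot $s_b$. Let $s'$ be the first slot after $s_b$ in which $j$ runs.

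By Lemma~\ref{lem:exchange}, $b$ runs in $s'$, so $s'$ lies after the end of $I$. Hence $j$ waits in every slot of $I$ from $s_b$ on. In particular, it waits in $s_a$ for every $a\in A$. Applying Lemma~\ref{lem:exchange} to each $a$ gives $A\cup\{j\}\subseteq\sigma(s')$. Thus $|A|\le g-1$.
\end{proof}

\subsection{Construction of Good Pairs}

For $t\in\{0,\dots,T\}$, let the \defn{level} $\ell(t)$ be the smallest job that waits in slot $t-1$, or $n+1$ if no job waits there. Note that $\ell(0)=\ell(T)=n+1$. For a nonempty interval $I=[s,t)$ and $h\in[n+1]$, the pair $(I,h)$ is \defn{good} if
\[
\ell(s)\ge h,\qquad \ell(t)\ge h,\qquad\text{and}\qquad \ell(u)\le h\ \text{ for all } s<u<t.
\]
We associate a demand $y^{I,h}$ with the pair. For $j\notin R$, let $y^{I,h}_j$ be the number of slots of $I$ in which $\sigma$ runs $j$. For $j\in R$, let $y^{I,h}_j=e^{I,h}_j$.

\begin{lemma}\label{lem:simple}
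If $(I,h)$ is good, then $y^{I,h}$ is simple for $I$.
\end{lemma}
\begin{proof}
Let $I=[s,t)$, and let $A$ be the set of jobs $a>h$ that run in $[s,t-1)$. If $h=n+1$, then $A$ is empty. Otherwise, the bound on the interior levels says that some job $j\le h$ waits in each slot of $[s,t-1)$, so $|A|\le g-1$ by Lemma~\ref{lem:few}. Hence
\[
B=\sigma(s-1)\cup\sigma(t-1)\cup\{h\}\cup A
\]
has at most $3g$ elements. We show that $y^{I,h}_j=e^{I,h}_j$ for all $j\notin B$. For rejected jobs this holds by definition, so let $j$ be accepted.

If $j>h$, then $j$ does not run in $I$, and both values are zero.

If $j<h$, then $j$ neither runs nor waits in the slots $s-1$ and $t-1$, because $j\notin B$ and $\ell(s),\ell(t)\ge h$. If $r_j<s$, then $j$ is therefore finished before $I$, and both values are zero. If $r_j\in I$, then $j$ starts and finishes inside $I$, and both values are $p_j$. If $r_j\ge t$, both values are zero.
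\end{proof}

\subsection{Proof of Optimality Using the Good Pairs}

\begin{lemma}\label{lem:complete}
For every good pair $(I,h)$ with $I=[s,t)$,
\begin{equation}\label{eq:complete}
F(I,y^{I,h},\mu_{s-1},\mu_{t-1})\ \le\ \sum_{u\in I}c_u(\mu_{u-1},\mu_u)+\sum_{j\in R:\ j<h,\ r_j\in I}w_j .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:simple}, every good pair gives a subproblem. We use induction on $|I|+h$.

First suppose that $\ell(u)=h$ for some $s<u<t$. Then $([s,u),h)$ and $([u,t),h)$ are good. Their demands add up to $y^{I,h}$, and their right sides in \eqref{eq:complete} add up to that of $(I,h)$. We apply Split with $\nu=\mu_{u-1}$.

Next suppose that there is no such $u$ and that $h>1$. Then $(I,h-1)$ is good. If job $h-1$ is rejected and is released in $I$, we apply Reject to it. Otherwise the two pairs have the same demand and the same right side.

Finally suppose that there is no such $u$ and that $h=1$. All levels are at least $1$, so $I$ has no interior point and is the single slot $s$. Then $y^{I,1}$ is the indicator vector of $\sigma(s)$, and we apply Run.
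\end{proof}

The pair $([0,T),n+1)$ is good, its demand is $p$, and its right side in \eqref{eq:complete} is the optimal cost. Together with Lemma~\ref{lem:sound}, this proves our main theorem.

\begin{theorem}\label{thm:main}
Mode scheduling can be solved exactly with $(P+1)^{6g}\cdot\poly(n,T,|M|)$ arithmetic operations.
\end{theorem}

\begin{corollary}\label{cor:apps}
For arbitrary windows, the following problems can be solved exactly in the stated time, up to a factor polynomial in the binary input length.
\begin{enumerate}
\item[(a)] Active-time scheduling, in time $(P+1)^{6g+O(1)}$.
\item[(b)] Power-down scheduling on $m$ processors, in time $(P+1)^{6m}\,T^{O(1)}$.
\item[(c)] $Pm\,|\,r_j,\mathrm{pmtn}\,|\sum w_jU_j$, in time $(P+1)^{6m+O(1)}$.
\item[(d)] Maximum weighted throughput with at most $K$ active slots, in time $(nK)^{O(g)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), (c) and (d), the slots of a segment are interchangeable and at most $P$ of them are used. So we shorten each segment to at most $P$ slots, which gives $T\le2nP$. This proves (a).

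For (b), the mode is the number $\mu\in\{0,\dots,m\}$ of processors that are on. We set $\capa(\mu)=\mu$, $\mu_{-1}=0$, $c_t(\mu,\mu')=\mu'+\omega(\mu'-\mu)^+$ and $w_j=\infty$.

For (c), we use one mode of capacity $m$ and cost zero, and the late jobs are the rejected ones. Preempting only at integer times loses nothing, by the integrality of the flow formulation~\cite{Horn}.

For (d), we discard the jobs with $p_j>K$, so that $P\le nK$. A mode records whether the slot is active and how many slots have been active so far, up to $K$. Consistent transitions cost zero, and all others cost $\infty$.
\end{proof}

\section{Large processing times}\label{sec:large}

In this section the input is a feasible active-time instance written in binary, and a schedule is output as a list of runs. We start from a standard rounding of the natural linear program.

\begin{lemma}\label{lem:lp}
In polynomial time we can find a schedule with at most $\OPT+2n$ active slots and at most $n+1$ runs in each segment.
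\end{lemma}
\begin{proof}
Let $L_i$ be the length of segment $i$. Minimize $\sum_ix_i$ subject to $0\le z_{ij}\le x_i\le L_i$, $\sum_jz_{ij}\le gx_i$ and $\sum_iz_{ij}=p_j$, where $z_{ij}=0$ unless segment $i$ lies in the window of $j$. This is a relaxation. Rounding each $x_i$ up keeps it feasible and costs at most $2n$. For integral $x$ the constraints on $z$ describe a flow, so $z$ can be made integral. Apply the wrap-around rule in each segment. The idle slots of a segment join its last run if that run is empty. Otherwise they may form one further run, which we do not count.
\end{proof}

\begin{lemma}\label{lem:augment}
Let $g=2$. A schedule that is not optimal can be improved by changing at most $2n+1$ slots.
\end{lemma}
\begin{proof}
We use an alternating-path argument, in the spirit of the matching formulation of~\cite{CGK}. Let $\sigma$ be the schedule and let $\sigma^*$ be optimal. A pair $(j,t)$ is a \emph{removal} if $j\in\sigma(t)\setminus\sigma^*(t)$ and an \emph{insertion} if $j\in\sigma^*(t)\setminus\sigma(t)$. We group the changes in each slot into \emph{moves}. If the slot is active in only one of the two schedules, its one or two changes form one move. Otherwise we pair removals with insertions as far as possible. Each pair is a move, and so is the one change that may be left over.

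Any set of moves can be applied to $\sigma$ without exceeding the capacity. Each move changes the number of active slots by an amount that does not depend on the other moves. Call a set of moves \emph{balanced} if it has equally many removals and insertions of each job. Applying a balanced set gives a schedule. The set of all moves is balanced, so it splits into minimal nonempty balanced sets, and one of them lowers the cost.

In this set, match the removals of each job with its insertions. View the moves as vertices, and view each matched pair as an edge, labeled by its job and directed from the removal to the insertion. All degrees are at most two, and by minimality the graph is connected. So it is a path or a cycle. If three edges had the same label, two of them would point the same way along it, and the moves between these two would form a smaller balanced set. Hence there are at most $2n$ edges and $2n+1$ moves.
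\end{proof}

\begin{theorem}\label{thm:binary}
With binary input, active-time scheduling has an FPTAS for every fixed $g$, and it is solvable in polynomial time for $g\le2$.
\end{theorem}
\begin{proof}
If $P\ge2gn/\varepsilon$, then $\OPT\ge P/g\ge2n/\varepsilon$, so Lemma~\ref{lem:lp} gives a $(1+\varepsilon)$-approximation. Otherwise Corollary~\ref{cor:apps}(a) runs in time polynomial in the input length and $1/\varepsilon$.

For $g=1$ every schedule is optimal. For $g=2$, take the schedule of Lemma~\ref{lem:lp} and cut it at the segment boundaries. Including the idle ones, this gives $O(n^2)$ runs. By Lemma~\ref{lem:augment}, some optimal schedule differs from it in at most $D=2n(2n+1)$ slots. The slots of a run are interchangeable, so we may assume that only the first $D$ slots of each run differ. Freeze all other slots, delete them from the time axis, and subtract their work from the processing times. The remaining instance has $O(n^4)$ slots, and Theorem~\ref{thm:main} solves it.
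\end{proof}

\section{NP-completeness}\label{sec:npc}

We show that the problem with binary input is NP-complete already for $g=3$. As in the reduction of Saha and Purohit~\cite{SP}, long jobs carry information from one end of their window to the other, and rigid jobs create places where these jobs compete. With only three machines, we must pack all the information into one large integer. The main task is to test whether this integer is divisible by a given modulus without losing its value.

\paragraph*{Congruence chain problem.}
We are given integer ranges $[l_i,u_i]$ with $l_i<u_i$ for $i\in[\kappa+1]$, and moduli $q_i\ge5$ coprime to $6$ for $i\in[\kappa]$. We ask for integers $y_0,\dots,y_{\kappa+1}$ with
\[
y_0=y_{\kappa+1}=0,\qquad y_i-y_{i-1}\in[l_i,u_i]\ \ (i\in[\kappa+1]),\qquad q_i\mid y_i\ \ (i\in[\kappa]).
\]

\begin{lemma}\label{lem:chain}
The congruence chain problem is NP-hard.
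\end{lemma}
\begin{proof}
We use the Chinese-remainder encoding of Stockmeyer and Meyer~\cite{SM}. Take a 3-SAT formula with three distinct variables per clause. Assign the primes $5,7,11,\dots$ to its variables, and let $\Pi$ be their product. We list pairs $(a,b)$ as follows. For each of these primes $\pi$, list $(a,\pi)$ for $2\le a<\pi$. For each clause, let $b$ be the product of its three primes, and let $a$ be the residue modulo $b$ whose residues $0$ or $1$ modulo these primes falsify the clause. The formula is satisfiable if and only if some integer $y$ has $y\not\equiv a\pmod b$ for every listed pair. Put $Q=6\Pi+1$. Since $Q\equiv1\pmod\Pi$, we may also require that $Q\mid y$ and $0\le y\le Q\Pi$.

The chain starts with range $[0,Q\Pi]$ and modulus $Q$. For each listed pair, it continues with range $[1-a,\,b-1-a]$ and modulus $b$, and then with range $[a-b+1,\,a-1]$ and modulus $Q$. It ends with range $[-Q\Pi,0]$. From a multiple $y$ of $Q$, the first step for a pair is possible exactly when $y\not\equiv a\pmod b$. The second step can then return to $y$. It must do so, since the two steps together change the value by less than $b<Q$.
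\end{proof}

\paragraph*{Blocks and bottlenecks.}
Fix a congruence chain. Let $Y=\sum_i(|l_i|+|u_i|)$ and $N=100Y$. Every solution has $|y_i|\le Y$.

Our time axis is a concatenation of \defn{blocks}, each of length $2N$, and \defn{bottlenecks}. A bottleneck of \emph{capacity} $c\in\{1,2\}$ is the window of $3-c$ rigid jobs, so all its slots are active. The \defn{offset} $\xi(t)$ of an endpoint $t$ of a block is the number of active slots in the blocks before $t$, minus $N$ times the number of these blocks. The budget $K$ is the total length of the bottlenecks plus $N$ per block. Thus a schedule meets the budget if and only if $\xi(T)\le0$.

\paragraph*{Links and joints.}
The axis alternates between \defn{links} and \defn{joints}, and it starts and ends with a link. A joint is one block. A link consists of a block, a bottleneck and another block.

Each link owns three jobs, called its \defn{wires}. The window of a wire starts at an endpoint of the joint before the link and ends at an endpoint of the joint after it. On each side of the link, two wires use one endpoint of the joint, the \emph{pair point}, and the third uses the other endpoint, the \emph{single point}. At the two ends of the axis, both points are $0$ or both are $T$. The \defn{state} on a side of the link is
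\[
(\alpha,\beta)=\bigl(\xi(\text{single point}),\ \xi(\text{pair point})\bigr).
\]
So a link has an \emph{entry state} on its left and an \emph{exit state} on its right. We write
\[
\Phi_\theta(\alpha,\beta)=\theta\alpha+(1-\theta)\beta,\qquad V(\alpha,\beta)=\alpha+2\beta=3\Phi_{1/3}(\alpha,\beta).
\]

There are two kinds of joints. Let $(\alpha,\beta)$ be the exit state of the link to the left of the joint.
\begin{itemize}
\item At a \defn{plain} joint, both adjacent links have the same pair point. It does not matter which endpoint this is. The next entry state is $(\alpha,\beta)$, and the joint lies in the windows of three wires.
\item At a \defn{swap} joint, the left link has its pair point at the left endpoint, and the right link has its pair point at the right endpoint. The next entry state is $(\beta,\alpha)$, so $V$ changes by $\alpha-\beta$. The joint has $N+\alpha-\beta$ active slots and lies in the windows of only two wires.
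\end{itemize}

Consider a link whose bottleneck has length $L$ and capacity $c$. Its wire $i\in[3]$ has processing time $Nb_i+m_i$, where $b_i\ge2$ is the number of blocks in its window and $m_1+m_2+m_3=cL$. We use the following links, where $\theta\in[0,1]$. The entry $\mathsf{SP}$, for example, means that the wire goes from the single point on the left to the pair point on the right.

\begin{center}
\begin{tabular}{lcccc}
\hline
link & wires $1,2,3$ & $c$ & $L$ & $(m_1,m_2,m_3)$\\
\hline
shift link for $[l,u]$ & $\mathsf{SS},\mathsf{PP},\mathsf{PP}$ & $1$ & $2(u-l)$ & $(-2l,u,u)$\\
$\theta$-link, $\theta\ge1/3$ & $\mathsf{SP},\mathsf{PP},\mathsf{PS}$ & $2$ & $2N$ & $(2N,N,N)$\\
$\theta$-link, $\theta<1/3$ & $\mathsf{SP},\mathsf{PP},\mathsf{PS}$ & $1$ & $2N$ & $(0,N,N)$\\
\hline
\end{tabular}
\end{center}

Let $s=(\alpha,\beta)$ and $s'=(\alpha',\beta')$ be the entry and exit states of a link. Let $\Delta_i$ be the offset at the deadline of wire $i$ minus the offset at its release time. Then $\Delta_1+\Delta_2+\Delta_3=V(s')-V(s)$. The blocks in the window of wire $i$ contain $Nb_i+\Delta_i$ active slots. So, in any schedule, the amounts $z_i$ that the wires receive in the bottleneck obey
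\begin{equation}\label{eq:wire}
z_i\ge m_i-\Delta_i,\qquad 0\le z_i\le L,\qquad z_1+z_2+z_3\le cL .
\end{equation}
Call the link \defn{tight} if $V(s')=V(s)$ and $0\le m_i-\Delta_i\le L$ for all $i$.

\begin{claim}\label{cl:link}
In any schedule $V(s')\ge V(s)$, and equality implies that the link is tight. Conversely, the wires of a tight link can be completed using its bottleneck and the active block slots of their windows. A shift link is tight if and only if $V(s')=V(s)$ and $\beta'-\beta\in[l,u]$.
\end{claim}
\begin{proof}
Summing the first inequality of \eqref{eq:wire} gives $\sum_i\Delta_i\ge0$, and equality forces $z_i=m_i-\Delta_i$ for all $i$. The converse is the wrap-around rule. In a shift link with $V(s')=V(s)$ and $\delta=\beta'-\beta$, the numbers $m_i-\Delta_i$ are $2(\delta-l)$, $u-\delta$ and $u-\delta$.
\end{proof}

\begin{claim}\label{cl:theta}
In any schedule, a $\theta$-link satisfies $\Phi_{(1-\theta)/2}(s')\ge\Phi_\theta(s)$. For $\theta=0$ this holds regardless of wire $1$. For $\theta>1/3$, equality implies $s'=(2\beta-\alpha,\alpha)$. Conversely, for any $\theta$, if $s'=(2\beta-\alpha,\alpha)$ and $|\alpha-\beta|\le N$, then equality holds and the link is tight.
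\end{claim}
\begin{proof}
We have $\Delta_1=\beta'-\alpha$, $\Delta_2=\beta'-\beta$ and $\Delta_3=\alpha'-\beta$. Therefore
\begin{align*}
\Phi_{(1-\theta)/2}(s')-\Phi_\theta(s)
&=\tfrac{1-\theta}{2}(\Delta_1+\Delta_2+\Delta_3)+\tfrac{3\theta-1}{2}\Delta_1\\
&=\theta(\Delta_1+\Delta_2+\Delta_3)+\tfrac{1-3\theta}{2}(\Delta_2+\Delta_3).
\end{align*}
If $\theta\ge1/3$, then \eqref{eq:wire} gives $\Delta_1\ge2N-z_1\ge0$, and we use the first line. If $\theta<1/3$, it gives $\Delta_2+\Delta_3\ge2N-z_2-z_3\ge0$, and we use the second line. We only use links with $\theta<1$, and the equality statement is meant for these. For $1/3<\theta<1$, equality in the first line forces $\Delta_1=\Delta_2+\Delta_3=0$, which says $s'=(2\beta-\alpha,\alpha)$. Conversely, this $s'$ gives $(\Delta_1,\Delta_2,\Delta_3)=(0,\alpha-\beta,\beta-\alpha)$.
\end{proof}

\paragraph*{Divisibility test.}
Let $q\ge5$ be coprime to $6$. Let $k$ be the least integer with $2^k\ge2q$ and $3\mid2^k+q$. Then $k\ge4$ and $2^k<8q$. Define
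\[
\theta_k=\frac13+\frac{q}{3\cdot2^k}\le\frac12,\qquad\theta_{i-1}=|2\theta_i-1|\quad(i=k,\dots,1).
\]
The integer $(2^k+q)/3$ is odd. By downward induction, $\theta_i$ is an odd multiple of $2^{-i}$ in $(0,1)$ for each $i\ge1$. Hence $\theta_1=1/2$ and $\theta_0=0$.

A \defn{half test} consists of a swap joint, a $\frac23$-link $\Lambda_0$, a plain joint, and then links $\Lambda_1,\dots,\Lambda_k$, where $\Lambda_i$ is a $\theta_{i-1}$-link. For $i\in[k]$, the joint after $\Lambda_i$ is plain if $\theta_i\le1/2$ and is a swap joint otherwise. We call these swap joints \emph{inner}. The joint after $\Lambda_k$ is plain, and we call it the \emph{center}.

We make one modification. Wire $1$ of $\Lambda_1$ becomes the \defn{filler}: its deadline is postponed to the right end of $\Lambda_k$, and its processing time is increased by $N$ for each inner swap joint. The inequalities \eqref{eq:wire} remain valid for all other wires.

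Let $s$ be the exit state of the link preceding the half test. For $0\le i\le k$, let $s_i=(\alpha_i,\beta_i)$ be the entry state of the link following $\Lambda_i$. Put $\psi=(\theta_k+\frac13)/2$.

\begin{lemma}\label{lem:halfsound}
In any schedule, $\Phi_\psi(s_k)\ge\Phi_{1/3}(s)$. If equality holds and $s=(-2y,y)$, then
\begin{equation}\label{eq:div}
q(\alpha_k-\beta_k)=6\cdot2^ky .
\end{equation}
\end{lemma}
\begin{proof}
We prove three inequalities:
\begin{equation}\label{eq:three}
\Phi_{1/6}(s_0)\ge\Phi_{1/3}(s),\qquad
\Phi_{\theta_k}(s_k)\ge\Phi_0(s_0),\qquad
\Phi_{1/3}(s_k)\ge\Phi_{1/3}(s_0).
\end{equation}
A swap joint turns $\Phi_\theta$ into $\Phi_{1-\theta}$. So the first inequality is Claim~\ref{cl:theta} for $\Lambda_0$.

For $i\in[k]$, the number $(1-\theta_{i-1})/2$ equals $\theta_i$ if the joint after $\Lambda_i$ is plain, and equals $1-\theta_i$ otherwise. In both cases Claim~\ref{cl:theta} gives $\Phi_{\theta_i}(s_i)\ge\Phi_{\theta_{i-1}}(s_{i-1})$. This includes $i=1$, since $\theta_0=0$. The second inequality follows.

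For the third, let $J'$ be the set of wires of $\Lambda_1,\dots,\Lambda_k$, including the filler, and let $p(J')$ be their total processing time. In a slot of a block, the number of running jobs of $J'$ is at most the number of their unmodified windows that contain the block, plus one if the block is an inner swap joint. Indeed, on the blocks added to the window of the filler this bound equals $g=3$, and elsewhere it is trivial. In each of the $k$ bottlenecks, $J'$ receives at most $cL=m_1+m_2+m_3$ units. With $b$ and $\Delta$ referring to the unmodified windows, we get
\begin{equation}\label{eq:volume}
p(J')\le\sum_{\text{wires in }J'}(Nb+\Delta+m)+\sum_{\text{inner swaps}}(N+\alpha-\beta)=p(J')+V(s_k)-V(s_0).
\end{equation}
The equality holds because $V$ changes by $\Delta_1+\Delta_2+\Delta_3$ across a link and by $\alpha-\beta$ across a swap joint. This proves \eqref{eq:three}.

Averaging the last two inequalities of \eqref{eq:three} and using the first gives $\Phi_\psi(s_k)\ge\Phi_{1/6}(s_0)\ge\Phi_{1/3}(s)$. Suppose that equality holds and $s=(-2y,y)$. Then all three inequalities are equalities. The entry state of $\Lambda_0$ is $(y,-2y)$, so $s_0=(-5y,y)$ by Claim~\ref{cl:theta}. Hence $\Phi_{\theta_k}(s_k)=y$ and $\Phi_{1/3}(s_k)=-y$. Subtracting gives $(\theta_k-\frac13)(\alpha_k-\beta_k)=2y$, which is \eqref{eq:div}.
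\end{proof}

\begin{lemma}\label{lem:halfcomplete}
Let $q\mid y$ and $|y|\le Y$. There are integer states for the half test, with $s=(-2y,y)$, that depend linearly on $y$, have entries of absolute value at most $49Y$, and allow all its wires to be completed. Each wire runs within its unmodified window, except that the filler also runs in the inner swap joints.
\end{lemma}
\begin{proof}
Let $s_0=(-5y,y)$, and let the exit state of $\Lambda_1$ be $(y+v,y-v)$ for an integer $v$ chosen below. Let each of $\Lambda_2,\dots,\Lambda_k$ map $(\alpha,\beta)$ to $(2\beta-\alpha,\alpha)$. This map multiplies $\alpha-\beta$ by $-2$, and a swap joint multiplies it by $-1$. So $\alpha_k-\beta_k=\pm2^kv$, with a sign that does not depend on $v$. We choose $v=\pm6y/q$ so that \eqref{eq:div} holds.

We have $\Phi_{\theta_1}(s_1)=y$, and then $\Phi_{\theta_i}(s_i)=y$ for all $i$. Every state has $|\alpha-\beta|\le48|y|\le N$. Since $y$ lies between $\alpha_i$ and $\beta_i$, all entries have absolute value at most $49Y$. By Claim~\ref{cl:theta}, the links $\Lambda_0,\Lambda_2,\dots,\Lambda_k$ are tight. Wires $2$ and $3$ of $\Lambda_1$ run in all active block slots of their windows. They need a further $N+v$ and $N-v$ units, which fit in their bottleneck.

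Run the filler in all active slots of the blocks of its unmodified window and of the inner swap joints. As in \eqref{eq:volume}, this exceeds its processing time by $V(s_k)-V(s_0)$, because the values $\Delta$ of the other wires of $\Lambda_1,\dots,\Lambda_k$ sum to zero. By \eqref{eq:div}, $\Phi_{1/3}(s_k)=\Phi_{\theta_k}(s_k)-2y=-y=\Phi_{1/3}(s_0)$. So the excess is zero.
\end{proof}

The \defn{test for $q$} consists of a half test followed by a time-reversed half test. The two halves share their center, which is a plain joint. If the axis is read from right to left, then $-\xi$ plays the role of $\xi$: the excess of active slots in a block is again the later offset minus the earlier one. So both lemmas apply to the right half with all states negated.

\paragraph*{Reduction.}
The instance consists of the shift link for $[l_1,u_1]$, the test for $q_1$, the shift link for $[l_2,u_2]$, and so on, ending with the shift link for $[l_{\kappa+1},u_{\kappa+1}]$. It has $O(\sum_i\log q_i)$ jobs, and all numbers have polynomial length. All processing times are positive. The instance is feasible when all slots are active, since each wire then fits into the blocks of its unmodified window and the extra work of each filler fits into its inner swap joints.

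\begin{lemma}\label{lem:reduction}
There is a schedule with at most $K$ active slots if and only if the congruence chain has a solution.
\end{lemma}
\begin{proof}
\textbf{If part.} In the test for $q_i$, apply Lemma~\ref{lem:halfcomplete} to the left half with $y_i$. Apply it to the right half with $-y_i$ and negate the resulting states. By linearity the two halves agree at the center, and the state on both sides of the test is $(-2y_i,y_i)$. Give offset $0$ to the times $0$ and $T$ and to both ends of each bottleneck. In a block whose endpoints have offsets $\xi$ and $\xi'$, open $N+\xi'-\xi\in[0,2N]$ slots. Together with the bottlenecks, this opens exactly $K$ slots.

Each shift link is tight by Claim~\ref{cl:link}, so all wires are completed. No block is overloaded: it lies in at most three unmodified windows, and a swap joint lies in only two.

\textbf{Only if part.} Consider the test for $q_i$. Let $s$ be the exit state of the shift link before it, and let $s'$ be the entry state of the shift link after it. Lemma~\ref{lem:halfsound}, applied to both halves, gives
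\[
\Phi_{1/3}(s)\le\Phi_\psi(s_k)\le\Phi_{1/3}(s').
\]
So $V$ does not decrease across a test. By Claim~\ref{cl:link}, it does not decrease across a shift link either. It starts at $0$ and ends at $3\xi(T)\le0$. Hence $\xi(T)=0$, and all these inequalities are equalities.

In particular $s=(-2y_i,y_i)$ and $s'=(-2y_i',y_i')$ for some integers $y_i,y_i'$. Equation \eqref{eq:div} for the two halves gives
\[
6\cdot2^ky_i=q_i(\alpha_k-\beta_k)=6\cdot2^ky_i'.
\]
Thus $y_i'=y_i$, and $q_i\mid y_i$ because $q_i$ is coprime to $6$. Finally, all shift links are tight, so $y_i-y_{i-1}\in[l_i,u_i]$, where $y_0=y_{\kappa+1}=0$.
\end{proof}

To raise the capacity by one, add a job with window $[0,T)$ and processing time $K$. Within the budget, this job must run in every active slot, so the answer does not change. We refer to this step as \defn{padding}. Lemmas~\ref{lem:chain} and~\ref{lem:reduction} now give the following.

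\begin{theorem}\label{thm:npc}
For every fixed $g\ge3$, active-time scheduling with binary input is NP-complete.
\end{theorem}

\section{Lower bounds on the exponent}\label{sec:eth}

We return to the slotted model and show that the exponents in Corollary~\ref{cor:apps}(a) and (b) are optimal up to a constant factor under ETH.

\paragraph*{Vector subset sum problem.}
We are given vectors $a_1,a_2,\ldots\in\mathbb N^k$ and a target $b\in\mathbb N^k$, all in unary, and we ask whether some of the vectors sum to $b$. Ganian, Ordyniak, and Ramanujan~\cite{GOR} show that this problem is W[1]-hard with parameter $k$.

We also use the textbook reduction from 3-SAT to Subset Sum~\cite[Section~34.5.5]{CLRS}. From a formula with $D$ variables and clauses in total, it produces $2D$ numbers and a target, each with $D$ decimal digits, such that no carry occurs in any subset sum. Cutting the digits into $k$ groups of nearly equal size gives an equivalent vector subset sum instance of size $10^{\lceil D/k\rceil}\poly(D)$. Taking $k=D$ shows that vector subset sum is NP-hard.

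\paragraph*{Reduction to active-time scheduling.}
We pass through systems of equations $f(z)=0$ in integer variables $z_i\in[0,U_i]$, where $1\le U_i\le U$. Each $f$ is a sum of one to three terms $\pm z_i$ and an integer constant of absolute value at most $U$. The \emph{range} of $f$ is the smallest interval of indices that contains its variables. The system has \emph{width} at most $w$ if each index lies in at most $w$ ranges.

\begin{lemma}\label{lem:system}
Solvability of a system of width at most $w$ reduces to active-time scheduling with $g=16w+2$. The running time, $P$ and $T$ are polynomial in $U$ and the size of the system.
\end{lemma}
\begin{proof}
Variable $z_i$ gets a \emph{cell} of $2U_i$ slots and a job of length $U_i$ whose window is the cell. The cells appear in order of index. Replace each equation $f=0$ by the four consecutive forms $f,-f,-f,f$, and call the whole list $f_1,f_2,\dots$. Then $z$ solves the system if and only if all prefix sums $f_1(z)+\dots+f_a(z)$ are nonnegative.

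Each form gets two bottlenecks of length $L=6U$. Its left bottleneck is inserted before the first cell of its range, and its right bottleneck after the last cell. Between two consecutive cells, right bottlenecks precede left ones. Form $f_a$ also gets a group $G_a$ of at most four jobs:
\begin{itemize}
\item a \emph{base job}, whose window goes from the start of the left bottleneck to the end of the right one;
\item for each term $+z_i$, a job whose window goes from the start of the left bottleneck to the midpoint of cell $i$;
\item for each term $-z_i$, a job whose window goes from the midpoint of cell $i$ to the end of the right bottleneck.
\end{itemize}
The forms whose jobs cover a given slot have a common index in their ranges. So each slot lies in at most $16w$ windows of group jobs. If a bottleneck of $f_a$ lies in $\rho$ windows of jobs from $G_1,\dots,G_{a-1}$, we put $g-1-\rho\ge1$ rigid jobs on it.

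The budget is $\sum_iU_i$ plus the total length of the bottlenecks. Within the budget, cell $i$ has exactly $U_i$ active slots. Let $z_i$ be the number of them in its first half. For $j\in G_a$, let $A_j(z)$ count the active slots in the window of $j$ that lie in cells or in bottlenecks of forms after $f_a$. For a base job this count is constant. For the job of a term $\pm z_i$ it is $A_j(0)\pm z_i$.

Set $p_j=A_j(0)+U$ for the job of a term. For the base job, set $p_j=A_j(0)+2L-\tau U-f_a(0)$, where $\tau$ is the number of terms $\pm z_i$ in $f_a$. Then
\begin{equation}\label{eq:group}
\sum_{j\in G_a}\bigl(p_j-A_j(z)\bigr)=2L-f_a(z).
\end{equation}

Suppose that a schedule meets the budget, and consider the jobs of $G_1\cup\dots\cup G_a$. In a bottleneck of one of these $a$ forms, they receive at most $(\rho+1)L$ units. Of this bound, $\rho L$ is already counted in the values $A_j(z)$ of the $\rho$ jobs from earlier groups. Every other active slot in the window of one of these jobs $j$ is counted in $A_j(z)$. So their total processing time is at most $\sum_jA_j(z)+2La$. By \eqref{eq:group}, $f_1(z)+\dots+f_a(z)\ge0$. This holds for all $a$, so $z$ solves the system.

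Conversely, let $z$ be a solution. Open the cells accordingly, and run each group job in the slots counted by $A_j(z)$. The load in a cell is at most $16w+1$, and each bottleneck has exactly one machine left. The job of a term $\pm z_i$ still needs $U\mp z_i\in[0,2U]$ units. Since $L=6U$, these amounts fit on the remaining machine of the appropriate bottleneck of its form. By \eqref{eq:group} with $f_a(z)=0$, the base job needs exactly the rest of the two bottlenecks.
\end{proof}

\begin{lemma}\label{lem:vssactive}
Vector subset sum reduces in polynomial time to active-time scheduling with $g=32k+34$ and with polynomially bounded $P$ and $T$.
\end{lemma}
\begin{proof}
Make a list of \emph{steps}. For each vector $a_i$ in turn and each coordinate $c$, append $a_{ic}$ steps labeled $(i,c)$. Let $U$ be the number of steps. We may assume that every coordinate $c$ has a step and that $b_c\le U$. Step $t$ has variables $x_t\in[0,1]$ and $v_t\in[0,U]$, and the variables are ordered $x_1,v_1,x_2,v_2,\dots$. The equations are as follows.
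\begin{itemize}
\item If steps $t-1$ and $t$ belong to the same vector, then $x_t=x_{t-1}$.
\item If $t'$ is the last step before $t$ with the same coordinate, then $v_t=v_{t'}+x_t$. If there is no such step, then $v_t=x_t$.
\item If $t$ is the last step with coordinate $c$, then $v_t=b_c$.
\end{itemize}
The $x_t$ select vectors, and the $v_t$ are the running sums. So the system is solvable exactly when the instance is. An index lies in at most two ranges of the first kind, and in at most two further ranges per coordinate. Apply Lemma~\ref{lem:system} with $w=2k+2$.
\end{proof}

\paragraph*{Reduction to power-down scheduling.}
This reduction combines the separators of Bidlingmaier's two-processor construction~\cite{Bid} with the prefix-sum encoding of Cao et al.~\cite{Cao}.

\begin{lemma}\label{lem:vsspower}
Vector subset sum reduces in polynomial time to power-down scheduling with $m=3k$, $\omega=1$, and polynomially bounded $P$ and $T$.
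\end{lemma}
\begin{proof}
Suppose there are $\kappa$ vectors. Add $\kappa$ zero vectors, and ask for exactly $\kappa$ vectors that sum to $b$. For $x\in\mathbb Z^k$, form $\hat x\in\mathbb Z^m$ by replacing each entry $x_c$ with the triple $x_c,-2x_c,x_c$. Let $B$ be one more than twice the largest input number. Put $u_i=B\mathbf 1+\hat a_i$ and $v=\kappa B\mathbf 1+\hat b$. These vectors are positive.

The time axis has one \emph{phase} for each $i\in[2\kappa]$. For each $j\in[m]$, phase $i$ contains $u_{ij}$ slots of \emph{type} $j$, each with $m-j$ rigid unit jobs. Before, between and after the phases we put one \emph{separator} slot with $m$ rigid unit jobs. There are also $m$ long jobs with window $[0,T)$. Long job $j$ has length $p_j=v_j+\sum_i\sum_{j'>j}u_{ij'}$. The energy budget is $P+m+\kappa$.

Given a solution $S$, run the long jobs $1,\dots,j$ in each type-$j$ slot of a phase in $S$, and the long jobs $1,\dots,j-1$ in each type-$j$ slot of the other phases. Since $\sum_{i\in S}u_i=v$, every long job is completed. The load is $m-1$ in the $\kappa$ phases outside $S$ and is $m$ elsewhere, so the budget is met.

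Conversely, take a schedule within the budget. Let $m-\delta_i$ be the least load in phase $i$. If $\mu$ processors are on in a slot with this load, then $\mu-m+\delta_i$ of them are idle, and at least $m-\mu$ wake-ups follow by the next separator. The first separator needs $m$ wake-ups. So the energy is at least $P+m+\sum_i\delta_i$, and $\sum_i\delta_i\le\kappa$.

Fix $h\in[m]$. In a type-$j$ slot of phase $i$, at least $(j-h+1-\delta_i)^+$ of the long jobs $h,\dots,m$ run. The total length of these jobs is $\sum_{j\ge h}v_j+\sum_{i,j}u_{ij}(j-h)^+$. Hence
\begin{equation}\label{eq:suffix}
\sum_{j\ge h}v_j\ \ge\ \sum_{i,j}u_{ij}\bigl[(j-h+1-\delta_i)^+-(j-h)^+\bigr].
\end{equation}
For $h=1$, the left side is $\kappa mB$. Each bracket is at least $1-\delta_i$, and is strictly larger if $j=1$ and $\delta_i\ge2$. So the right side is at least $mB(2\kappa-\sum_i\delta_i)\ge\kappa mB$. Equality must hold. Thus all $\delta_i\in\{0,1\}$, and $S=\{i:\delta_i=0\}$ has exactly $\kappa$ elements.

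Let $x=b-\sum_{i\in S}a_i$. Now \eqref{eq:suffix} says that all suffix sums of $\hat x$ are nonnegative. These sums include $x_c$ and $-x_c$ for each $c$, so $x=0$.
\end{proof}

This reduction can be padded as well, by adding a processor together with a rigid job with window $[0,T)$.

\begin{theorem}\label{thm:eth}
In the slotted model, active-time scheduling is W[1]-hard with parameter $g$. Under ETH, there is a constant $\gamma>0$ such that, for every sufficiently large fixed $g$, it cannot be solved in time $O((P+T)^{\gamma g})$. Both statements also hold for power-down scheduling with $m$ in place of $g$, and that problem is strongly NP-hard when $m$ is part of the input.
\end{theorem}
\begin{proof}
W[1]-hardness and strong NP-hardness follow from Lemmas~\ref{lem:vssactive} and~\ref{lem:vsspower}.

By ETH and the sparsification lemma~\cite{IPZ}, there is a $\delta>0$ such that 3-SAT with $D$ variables and clauses cannot be solved in time $O(2^{\delta D})$. For fixed $g\ge66$, let $k=\lfloor(g-34)/32\rfloor\ge g/100$. Convert the formula into a $k$-dimensional vector subset sum instance, apply either lemma, and pad to capacity $g$ or to $g$ processors. For an absolute constant $C$, both $P+T$ and the time of the reduction are at most $2^{CD/g}\poly(D)$. An $O((P+T)^{\gamma g})$-time algorithm would then decide the formula in time $(2^{C\gamma D}+2^{CD/g})\poly(D)$. This is impossible if $\gamma<\delta/C$ and $g>C/\delta$.
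\end{proof}

\end{document}
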